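\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\seq}[1]{\langle #1\rangle}
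\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title[Unconditional stability for the magnetic Schr\"odinger equation]{Unconditional H\"older stability for the magnetic Schr\"odinger equation in infinite cylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inverse boundary value problem for the dynamic magnetic Schr\"odinger equation in a 3D waveguide, or in a bounded domain, without the usual a priori bounds on the unknown coefficients. A reference pair of potentials in $W^{2,\infty}\times L^\infty$ is compared with an arbitrary locally square integrable magnetic potential and an arbitrary locally integrable electric potential with a given lower bound. We prove that if the two Dirichlet-to-Neumann maps are $\delta$-close in a weak norm, then the two Hamiltonians are $O(\delta^\mu)$-close in the norm resolvent sense, up to a gauge transformation. The constants do not depend on the size or on the regularity of the unknown pair. We also characterize the pairs that nearly fit the data: they are those which homogenize to the reference pair. In this generality neither the magnetic field nor the electric potential is stable, and the lower bound cannot be removed. The stability estimate has a local version, for data on a bounded part of the boundary.
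\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\omega\subset\R^2$ be a bounded domain of class $C^2$, not necessarily simply connected. We write $x=(x',x_3)$ and put $\Omega_r:=\omega\times(-r,r)$ for $r\in[1,\infty]$, and $\Omega:=\Omega_\infty$. Given $T>0$, we consider the system
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
(i\pd_t+\Delta_A-V)u=0, & \mbox{in}\ Q:=(0,T)\times\Omega,\\
u(0,\cdot)=0, & \mbox{in}\ \Omega,\\
u=f, & \mbox{on}\ \Sigma:=(0,T)\times\pd\Omega,
\end{array}
\right.
\end{equation}
where $\nabla_A:=\nabla+iA$ and $\Delta_A:=\nabla_A\cdot\nabla_A$. The magnetic potential $A$ and the electric potential $V$ are real and independent of time. The Dirichlet-to-Neumann (DN) map is $\Lambda_{A,V}:f\mapsto(\pd_\nu+iA\cdot\nu)u|_\Sigma$, where $\nu$ is the outward unit normal.

Suppose that the data are produced by a regular pair $(A_*,V_*)$, and that another pair $(A,V)$ reproduces them up to an error $\delta$. The known stability estimates are conditional: they compare the two pairs provided $(A,V)$ lies in a prescribed bounded set of some function space. We ask what remains true when this assumption is dropped. More precisely, for $M>0$ we take $(A_*,V_*)$ in
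$$
\cA_*(M):=\{(A_*,V_*)\in W^{2,\infty}(\Omega,\R)^3\times L^\infty(\Omega,\R);\ \norm{A_*}_{W^{2,\infty}}+\norm{V_*}_{L^\infty}\leq M\},
$$
and we let $(A,V)$ range over
$$
\cA(M):=\{(A,V)\in L^2_{\rm loc}(\ov\Omega,\R)^3\times L^1_{\rm loc}(\ov\Omega,\R);\ V\geq-M\}.
$$
The number $M$ restricts neither $A$ nor the positive part of $V$.

\subsection{Physical motivations}
In a quantum wire, $(A,V)$ models the disorder. It may contain thin flux tubes, small hard impurities, or fields oscillating on a scale far below the resolution of the experiment. Such features have arbitrarily large Sobolev norms, and measurements of finite precision cannot rule them out. It is therefore natural to ask whether every model that fits the measurements predicts the right energy levels and the right probability densities inside the wire. We show that this is so.

\subsection{State of the art}
Uniqueness for time-independent smooth coefficients follows from the boundary control method, see \cite{Bel1,KKLM}, or from geometric optics (GO) solutions, see \cite{Es}. In bounded domains, H\"older stability was obtained in \cite{BC} for the magnetic field, in \cite{BD,Be} on simple manifolds, and in \cite{KS} for time-dependent potentials.

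Our starting point is the paper \cite{BKS} by Bellassoued, Kian and Soccorsi, which treats the waveguide $\Omega$ with both pairs bounded in $W^{2,\infty}\times W^{1,\infty}$. There the magnetic field is recovered H\"older-stably under structural conditions on the magnetic potentials, and the electric potential under a further gauge condition. Data on a bounded part of $\Sigma$ are allowed if the difference of the coefficients is largest in the observed region. For the stationary equation in a waveguide, see \cite{Ki,KSo}.

All these stability results assume a priori bounds on both sets of coefficients. So do the stability results of \cite{AKKLT,Bel2,FO} for the boundary control method, those of \cite{CT} for unbounded electric potentials, and those of \cite{ZDJ} for diffusion in a slab. In the GO method the bounds are needed to control the remainder terms.

The closest earlier work concerns the Calder\'on problem, where homogenization is a known source of instability, see \cite{AC,Ro}. Faraco, Kurylev and Ruiz \cite{FKR} ask whether convergence of the DN maps implies $G$-convergence of the operators modulo gauge. They prove this in the plane, for uniformly bounded and uniformly elliptic conductivities. Their argument combines compactness with a uniqueness theorem for rough coefficients, and gives no rate. For the system \eqref{ibvp} we prove a statement of this kind in dimension three, with a H\"older rate, and without bounding the unknown coefficients. We are not aware of an earlier estimate of this type.

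\subsection{Well-posedness}
For $(A,V)\in\cA(M)$, let $\cV_0(\Omega_r)$ be the completion of $C_0^\infty(\Omega_r)$ for the norm given by
$$
\norm{u}_\cV^2:=\int\big(|\nabla_Au|^2+(V+M+1)|u|^2\big)\dd x,
$$
and put $\cV_0:=\cV_0(\Omega)$. We denote by $H_{A,V,r}$ the self-adjoint realization of $-\Delta_A+V$ in $L^2(\Omega_r)$ with form domain $\cV_0(\Omega_r)$. The Dirichlet data are taken as traces of functions in
$$\cD_r:=C_0^\infty\big((0,T)\times\R^2\times(-r,r)\big).$$

\begin{proposition}\label{p-wp}
Let $(A,V)\in\cA(M)$ and $f\in\cD_\infty$. Then \eqref{ibvp} has a unique weak solution $u$ such that $u-f\in C^\infty([0,T],\cV_0)$.
\end{proposition}

We define the DN map by Green's formula,
\begin{equation}\label{DN}
\seq{\Lambda_{A,V}f,g}:=\int_Q\big(\nabla_Au\cdot\ov{\nabla_Ag}+Vu\ov g-i\pd_tu\,\ov g\big)\dd x\,\dd t,\qquad f,g\in\cD_\infty.
\end{equation}
Throughout the paper $N\geq4$ is a fixed integer, which may be arbitrarily large, and
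$$
\norm{\Lambda}_r:=\sup\big\{|\seq{\Lambda f,g}|;\ f,g\in\cD_r,\ \norm{f}_{H^N(\R^4)}\leq1,\ \norm{g}_{H^N(\R^4)}\leq1\big\}.
$$
This quantity involves only inputs and observations on $(0,T)\times\pd\omega\times(-r,r)$. By the trace theorem, it is dominated by the operator norm from $H^{2,1}$ to $L^2$ used in \cite{BKS}.

\subsection{Non uniqueness and instability}
If $G$ is smooth, $|G|=1$ in $\Omega$ and $G=1$ on $\pd\Omega$, then $A$ and $A+i\ov G\nabla G$ have the same DN map. Once the a priori bounds are removed, gauge invariance is no longer the only obstruction.

\begin{proposition}\label{p-inst}
Let $(A_*,V_*)\in\cA_*(M)$.
\begin{enumerate}
\item[(i)] There are $A_n\in W^{2,\infty}(\Omega,\R)^3$ such that $\norm{\Lambda_{A_n,V_*-1}-\Lambda_{A_*,V_*}}_\infty\to0$.
\item[(ii)] There are $A_n\in W^{2,\infty}(\Omega,\R)^3$ such that $\norm{\Lambda_{A_n,V_*}-\Lambda_{A_*,V_*}}_\infty\to0$, while $\dd A_n-\dd A_*$ converges to a nonzero distribution.
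\item[(iii)] There are $V_n\in L^\infty(\Omega,\R)$ such that $H_{0,V_n,\infty}\geq0$ and $\norm{\Lambda_{0,V_n}-\Lambda_{0,0}}_\infty\to0$, while the bottom of the spectrum of $H_{0,V_n,\infty}$ tends to $0$. That of $H_{0,0,\infty}$ is positive.
\end{enumerate}
\end{proposition}

By (i) and (ii), neither the electric potential nor the magnetic field is unconditionally stable, even in the sense of distributions. By (iii), the condition $V\geq-M$ in the next theorem cannot be removed, nor replaced by a lower bound on the spectrum.

\subsection{Main results}
Although the coefficients are unstable, the Hamiltonian is stable.

\begin{theorem}\label{t-main}
Let $M>0$ and $\ell\in(0,1]$. There exist $C>0$ and $\mu,\delta_0\in(0,1)$, depending only on $\omega$, $T$, $M$, $N$ and $\ell$, with the following property. Let $r\in[1,\infty]$, $\delta\in(0,\delta_0]$, $(A_*,V_*)\in\cA_*(M)$ and $(A,V)\in\cA(M)$ satisfy
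\begin{equation}\label{hyp}
\norm{\Lambda_{A,V}-\Lambda_{A_*,V_*}}_{r+\ell}\leq\delta.
\end{equation}
Then there is a measurable function $G$ on $\Omega_r$, with $|G|=1$, such that
\begin{equation}\label{res}
\big\|\ov G\,(H_{A,V,r}+M+1)^{-1}G-(H_{A_*,V_*,r}+M+1)^{-1}\big\|_{\mathcal B(L^2(\Omega_r))}\leq C\delta^\mu.
\end{equation}
If $r=\infty$, the solutions $u$ and $u_*$ to \eqref{ibvp} for the two pairs satisfy in addition
\begin{equation}\label{waves}
\sup_{0\leq t\leq T}\norm{u(t)-Gu_*(t)}_{L^2(\Omega)}\leq C\delta^\mu\norm{f}_{H^N(\R^4)},\qquad f\in\cD_\infty.
\end{equation}
\end{theorem}

In particular, the spectra of the two resolvents are at Hausdorff distance at most $C\delta^\mu$.

\subsubsection{Characterization of the pairs that nearly fit the data}
Put $D:=\nabla+i(A-A_*)$. With a function $\Psi$ we associate
\begin{equation}\label{eff}
\rho:=1-|\Psi|^2,\qquad b:=\im(\ov\Psi D\Psi),\qquad q:=|D\Psi|^2+(V-V_*)|\Psi|^2.
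\end{equation}
One may view $b$ and $q$ as the differences between the effective magnetic and electric potentials of the two pairs. All three functions vanish if $\Psi$ is a gauge transformation from one pair to the other. We also introduce the form
$$
\bk(u,v):=\int\big(Du\cdot\ov{Dv}+(V-V_*)u\ov v\big)\dd x
$$
and the slabs $W_a:=\{x\in\R^3;\ |x_3-a|<\ell/4\}$.

\begin{definition}\label{d-corr}
A function $\Psi$ on $\Omega_{r+\ell/4}$, with $|\Psi|\leq1$, is an \emph{$(\eta,K)$-corrector on $\Omega_r$} if the following holds for all real $a$ with $|a|\leq r$, all $\chi\in C_0^\infty(W_a)$, and all $v\in\cV_0$ with compact support in $W_a$:
\begin{gather}
\chi(\Psi-1)\in\cV_0,\qquad\int_{\Omega\cap W_a}\big(|D\Psi|^2+|V||\Psi|^2\big)\dd x\leq K,\label{C0}\\
\int_{\Omega\cap W_a}\rho\,\dd x\leq\eta,\qquad\Big|\int_\Omega\chi b\,\dd x\Big|+\Big|\int_\Omega\chi q\,\dd x\Big|\leq\eta\norm{\chi}_{C^1},\label{C1}\\
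|\bk(\Psi,v)|\leq\eta\norm{v}_\cV.\label{C2}
\end{gather}
\end{definition}

This is a quantitative, gauge covariant version of the correctors of Cioranescu and Murat \cite{CM}. The next result says that gauge transformations and homogenization account for all the instability of the inverse problem at a regular pair.

\begin{theorem}\label{t-corr}
{\rm (i)} Under the assumptions of Theorem \ref{t-main}, there is a $(C\delta^\mu,C)$-corrector on $\Omega_r$.

{\rm (ii)} Conversely, let $(A_*,V_*)\in\cA_*(M)$ and $(A,V)\in\cA(M)$ admit an $(\eta,K)$-corrector on $\Omega$, with $0<\eta\leq1$. Then $\norm{\Lambda_{A,V}-\Lambda_{A_*,V_*}}_\infty\leq C'\eta^{\mu'}$, where $C',\mu'>0$ depend only on $\omega$, $T$, $M$, $N$, $\ell$ and $K$.
\end{theorem}

\subsubsection{Stable recovery of the coefficients}
Estimates on the coefficients follow when homogenization is excluded.

\begin{corollary}\label{c-coef}
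Under the assumptions of Theorem \ref{t-main}, the following holds after changing $C$ and $\mu$.

{\rm (i)} If $V\geq V_*$, and in particular if the electric potential is known, then the corrector satisfies
$$
\sup_{a\in\R}\int_{\Omega_r\cap W_a}\Big(|\nabla\Psi+i(A-A_*)\Psi|^2+(V-V_*)|\Psi|^2+1-|\Psi|^2\Big)\dd x\leq C\delta^\mu.
$$

{\rm (ii)} If both pairs have norm at most $M$ in $W^{2,\infty}(\Omega)^3\times W^{1,\infty}(\Omega)$, then
$$
\norm{\dd A-\dd A_*}_{L^\infty(\Omega_r)}+\norm{V-V_*}_{L^\infty(\Omega_r)}\leq C\delta^\mu.
$$
\end{corollary}

Part (i) estimates the gauge class of $A$ with no a priori information on $A$ at all. Part (ii) is conditional. It gives the stability of the electric potential without a gauge condition, which was left open in \cite{BKS}.

\subsubsection{Comments}
GO solutions cannot be built for a general pair in $\cA(M)$. We use instead exact solutions $e^{-\sigma x\cdot\theta}m_\sigma$ of the stationary equation at the energy $-\sigma^2$. The key observation is that the scalar products of the amplitudes $m_\sigma$ in the energy space are determined by the DN map, see \eqref{gram}. Hence the a priori estimates that we do not assume are inherited from the reference pair through the data. They show that the unknown medium is transparent, and that the energy of $m_\sigma$ cannot concentrate on small sets. The second fact excludes vortices, which allows us to compare different directions $\theta$.

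Several ingredients are borrowed. Testing the DN map with plane waves of large complex frequency goes back to Isozaki \cite{Is}, and the weighted energy identity is that of Agmon \cite{Ag}. Formula \eqref{gram} is a relative of the Blagoveshchenskii identity of the boundary control method, and of the energy identities on characteristic planes used in \cite{RS}. The treatment of vortices is inspired by the Jacobian estimates of \cite{JS}. Resolvent estimates are derived from correctors in \cite{KP} for perforated domains.

When $r=\infty$, we only use that $\Omega$ lies in a cylinder with bounded cross section and has a uniformly $C^2$ boundary. Thus Theorems \ref{t-main} and \ref{t-corr} and Corollary \ref{c-coef} also hold for the full DN map of any bounded $C^2$ domain of $\R^3$, with the same proofs. We have not optimized the exponent $\mu$, which is small, and we do not treat the case where both pairs are rough.

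\subsection{Outline}
Section \ref{s-forward} deals with the forward problem. In Section \ref{s-exp} we build the exponential solutions and estimate them from the data. In Section \ref{s-prel} we show that they provide local correctors. The results stated above are proved in Section \ref{s-proofs}.

\section{Analysis of the forward problem}\label{s-forward}

We write $\bD_R$ for the disc of radius $R$ centered at the origin of $\R^2$, and we fix $R$ with $\ov\omega\subset\bD_{R-1}$. We extend $A_*$ to $W^{2,\infty}(\R^3,\R)^3$ by a bounded extension operator, and $V_*$ by zero, and we set $(A,V):=(A_*,V_*)$ outside $\Omega$. Adding $M+1$ to both electric potentials multiplies solutions and Dirichlet data by $e^{-i(M+1)t}$, and changes $\delta$ by at most a constant factor. We may therefore assume that
$$V\geq1\quad\mbox{and}\quad V_*\geq1\quad\mbox{in}\ \R^3.$$
The resolvents in \eqref{res} then become the inverses of the Hamiltonians.

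Integrals are over $\R^3$ unless otherwise stated, and $\seq{\cdot,\cdot}$ and $\norm{\cdot}$ refer to $L^2(\R^3)$. A star marks the objects attached to $(A_*,V_*)$; for instance $\nabla_*:=\nabla_{A_*}$ and $\cH_*:=-\Delta_{A_*}+V_*$. Constants $C,c>0$ depend only on $\omega$, $T$, $M$, $N$ and $\ell$. \emph{They never depend on $(A,V)$.}

\subsection{The energy space}
Let $\cV$ be the Hilbert space of all $u\in L^2(\R^3)$ such that $\nabla_Au$ and $V^{1/2}u$ are square integrable, with the scalar product
$$
\bh(u,v):=\int\big(\nabla_Au\cdot\ov{\nabla_Av}+Vu\ov v\big)\dd x.
$$
For $\lambda>0$, put $\cT_\lambda u:=\min(1,\lambda/|u|)\,u$.

\begin{lemma}\label{l-V}
Let $u,v\in\cV$.
\begin{enumerate}
\item[(i)] We have $u\ov v\in W^{1,1}(\R^3)$ and $\nabla(u\ov v)=\ov v\nabla_Au+u\ov{\nabla_Av}=\ov vDu+u\ov{Dv}$.
\item[(ii)] We have $|\nabla|u||\leq|\nabla_Au|$ and $\norm{u}_{L^6}\leq C\norm{u}_\cV$. Moreover $\norm{\phi u}_\cV\leq C\norm{\phi}_Y\norm{u}_\cV$ for $Y=W^{1,\infty}(\R^3)$ and for $Y=H^2(\R^3)$.
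\item[(iii)] We have $|\nabla_A\cT_\lambda u|\leq|\nabla_Au|$ and $\norm{u-\cT_\lambda u}\leq C\lambda^{-2}\norm{u}_\cV^3$.
\item[(iv)] The function $u$ belongs to $\cV_0(\Omega_r)$ if and only if it vanishes a.e.\ outside $\Omega_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A\in L^2_{\rm loc}$, we have $\cV\subset W^{1,1}_{\rm loc}$, and (i) is the product rule along almost every line parallel to an axis. The first claim of (ii) is the diamagnetic inequality \cite[Theorem 7.21]{LL}. The other two follow from the embeddings $H^1\subset L^6$ and $H^2\subset L^\infty\cap W^{1,3}$. On the set $\{|u|>\lambda\}$ we have $\nabla_A\cT_\lambda u=i\lambda|u|^{-3}u\im(\ov u\nabla_Au)$ and $|u|\leq\lambda^{-2}|u|^3$, which gives (iii).

Let $u$ vanish outside $\Omega_r$. To prove (iv) we may assume, by truncation and cutoff, that $u$ is bounded and compactly supported. Then $\nabla u=\nabla_Au-iAu\in L^2$, so $u\in H_0^1(\Omega_r)$. Hence $u$ is the limit, in $H^1$ and a.e., of uniformly bounded functions of $C_0^\infty(\Omega_r)$ supported in a fixed ball. They converge in $\cV$ by dominated convergence.
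\end{proof}

As $D=\nabla_A-iA_*$, we have
\begin{equation}\label{garding}
|\bk(u,v)|\leq C\norm{u}_\cV\norm{v}_\cV,\qquad\norm{u}_\cV^2\leq2\bk(u,u)+C\norm{u}^2.
\end{equation}

\begin{lemma}\label{l-id}
Let $v\in\cV$ have compact support. Near $\supp v$, let $\Psi$ be bounded and coincide with an element of $\cV$, and let $\phi$ be of class $H^2$. Then
\begin{equation}\label{id}
\bh(\Psi\phi,v)=\seq{\Psi\cH_*\phi,v}+\bk(\Psi,\ov\phi v)-2\seq{\nabla_*\phi\cdot D\Psi,v}.
\end{equation}
\end{lemma}

\begin{proof}
We insert $\nabla_A(\Psi\phi)=\phi D\Psi+\Psi\nabla_*\phi$ in $\bh(\Psi\phi,v)$, and we use the two identities
$$
\phi\,\ov{\nabla_Av}=\ov{D(\ov\phi v)}-\ov v\,\nabla_*\phi,\qquad\Psi\,\ov{\nabla_Av}=(\nabla-iA_*)(\Psi\ov v)-\ov v\,D\Psi.
$$
It remains to integrate $\nabla_*\phi\cdot(\nabla-iA_*)(\Psi\ov v)$ by parts. This is allowed since $\nabla_*\phi\in H^1$ and $\Psi\ov v\in W^{1,3/2}\cap L^2$.
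\end{proof}

With the notation \eqref{eff}, we shall often use the function $P:=\ov\Psi D\Psi$. It satisfies
\begin{equation}\label{P}
P=-\tfrac12\nabla\rho+ib,\qquad D\Psi=\Psi P+\rho D\Psi,\qquad\bk(\Psi,\chi\Psi)=\int\big(q\ov\chi+P\cdot\nabla\ov\chi\big)\dd x,
\end{equation}
for every test function $\chi$.

\subsection{Existence and uniqueness result}
Let $H$ be the operator in $L^2(\Omega)$ associated with the restriction of $\bh$ to $\cV_0$. It extends to an isometry from $\cV_0$ onto the antidual $\cV_0'$. This extension is self-adjoint in $\cV_0'$, with domain $\cV_0$.

\begin{lemma}\label{l-evol}
Let $S\in C^1([0,T],\cV_0')$ satisfy $S(0)=0$. The problem $iy'-Hy=S$, $y(0)=0$, has a unique solution $y\in C([0,T],\cV_0)\cap C^1([0,T],\cV_0')$, and $\sup_t\norm{y(t)}_\cV\leq C\norm{S}_{C^1([0,T],\cV_0')}$.
\end{lemma}

\begin{proof}
Duhamel's formula in $\cV_0'$ gives $y$, and it gives $y'(t)=-i\int_0^te^{-i(t-s)H}S'(s)\dd s$. The estimate follows from $Hy=iy'-S$.
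\end{proof}

\begin{proof}[Proof of Proposition \ref{p-wp}]
The equation reads $\bh(u,v)=i\seq{\pd_tu,v}$ for all $v\in\cV_0$. Apply Lemma \ref{l-evol} to $y=u-f$, whose source $v\mapsto\bh(f,v)-i\seq{\pd_tf,v}$ lies in $C_0^\infty((0,T),\cV_0')$, and to the time derivatives of $y$.
\end{proof}

We always extend $u$ by $f$ outside $\Omega$. For the reference pair, $H^2$-regularity in $\omega$ and separation of variables give, uniformly in $r$,
\begin{equation}\label{H2}
\norm{\phi}_{H^2(\Omega_r)}\leq C\norm{\cH_*\phi}_{L^2(\Omega_r)}
\end{equation}
for $\phi$ in the domain of $H_{A_*,V_*,r}$. For this pair the source of $u_*-f$ is bounded in $H^2(0,T;L^2(\Omega))$ by $C\norm{f}_{H^4}$. The proof of Lemma \ref{l-evol}, carried out in $L^2(\Omega)$, thus yields
\begin{equation}\label{ustar}
\norm{u_*}_{C^1([0,T],H^2(\Omega))}\leq C\norm{f}_{H^4(\R^4)}.
\end{equation}

\section{Exponential solutions}\label{s-exp}

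In this section and the next one we assume \eqref{hyp}, with $\delta\leq1$. We put
$$\cF:=C_0^\infty\big(\bD_{R+1}\times(-r-\ell,r+\ell)\big),\qquad|F|_N:=\norm{F}_{H^N(\R^3)}.$$

\subsection{From the dynamic to the stationary DN map}
For $z\in\C\setminus(-\infty,0]$ and $F\in\cF$, let $u_z[F]\in F+\cV_0$ be the solution to
$$\bh(u,v)+z\seq{u,v}=0,\qquad v\in\cV_0,$$
and put $\cM_z(F,F'):=\bh(u_z[F],F')+z\seq{u_z[F],F'}$. In this formula $F'$ may be replaced by any element of $F'+\cV_0$. Choosing $u_{\ov z}[F']$, or $u_z[F]$ when $F'=F$, we get
\begin{equation}\label{sym}
\cM_z(F,F')=\ov{\cM_{\ov z}(F',F)},\qquad\im\cM_z(F,F)=(\im z)\norm{u_z[F]}^2.
\end{equation}
In particular $\norm{u_z[F]}=\norm{u_{\ov z}[F]}$.

\begin{lemma}\label{l-stat}
Let $z=\sigma^2$ with $\re\sigma=1$. For all $F,F'\in\cF$ we have
$$
|(\cM_z-\cM_z^*)(F,F')|\leq C|\sigma|^{4N+2}\big(\delta+e^{-T|\im\sigma|/4}\big)|F|_N|F'|_N.
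$$
\end{lemma}

\begin{proof}
Let $\cN(f,g)$ be given by \eqref{DN}, with $\R^3$ in place of $\Omega$. The exterior contributions being the same for both pairs, we have $(\cN-\cN_*)(f,g)=\seq{(\Lambda_{A,V}-\Lambda_{A_*,V_*})f,g}$.

\smallskip\noindent{\it Step 1: Time-harmonic inputs.} Let $z$ be any number with $\im z=-\tau<0$, and put $\epsilon:=T/(8+8\tau)$. We pick $\alpha\in C_0^\infty(0,T/2+2\epsilon)$, equal to $1$ on $[T/4,T/2+\epsilon]$ and independent of $z$ on $[0,T/4]$. We also pick a real $\beta\in C_0^\infty(T/2,T/2+\epsilon)$ with integral $1$. They can be chosen so that $|\alpha^{(j)}|+\epsilon|\beta^{(j)}|\leq C\epsilon^{-j}$ for $j\leq N$. The functions $f:=\alpha e^{izt}F$ and $g:=\beta e^{i\ov zt}F'$ then satisfy
\begin{equation}\label{fg}
\norm{f}_{H^N}\norm{g}_{H^N}\leq C(1+|z|)^{2N+1}|F|_N|F'|_N.
\end{equation}
The solution with data $f$ is $u=\alpha e^{izt}u_z[F]+y$, where $iy'-Hy=-i\alpha'e^{izt}u_z[F]|_\Omega$ and $y(0)=0$. Hence $\norm{y(t)}\leq Ce^{\tau T/4}\norm{u_z[F]}$ for $t\in\supp\beta$. In $\cN(f,g)$ we may replace $F'$ by $u_{\ov z}[F']$. Using the equation of $u_{\ov z}[F']$ and integrating by parts in $t$, we find
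$$
\cN(f,g)=\cM_z(F,F')+i\int_0^T\beta'(t)e^{-izt}\seq{y(t),u_{\ov z}[F']}\,\dd t.
$$
Consequently, with $C_1$ depending only on $T$,
\begin{equation}\label{NM}
|\cN(f,g)-\cM_z(F,F')|\leq C_1e^{-\tau T/8}\norm{u_z[F]}\norm{u_{\ov z}[F']}.
\end{equation}
The same holds for the reference pair.

\smallskip\noindent{\it Step 2: A bound derived from the data.} Take $z=z_0:=-i(C_1+1)$ and $F'=F$. By coercivity, $\norm{u_{z_0}^*[F]}_{H^1}\leq C|F|_N$, so \eqref{NM} gives $|\cN_*(f,g)|\leq C|F|_N^2$. By \eqref{hyp} and \eqref{fg}, $\cN(f,g)$ obeys the same bound. Then \eqref{sym} and \eqref{NM} yield
$$(C_1+1)\norm{u_{z_0}[F]}^2\leq C|F|_N^2+C_1\norm{u_{z_0}[F]}^2,$$
that is, $\norm{u_{z_0}[F]}\leq C|F|_N$.

Now let $z=\sigma^2$ with $\re\sigma=1$. The distance from $z$ to $(-\infty,0]$ is at least $1$, and
$$u_z[F]=u_{z_0}[F]-(z-z_0)(H+z)^{-1}\big(u_{z_0}[F]|_\Omega\big).$$
Thus $\norm{u_z[F]}\leq C|z||F|_N$, and likewise for $u_z^*[F]$. If $\im\sigma<0$, the lemma follows from \eqref{hyp}, \eqref{fg} and \eqref{NM}, as $\tau=2|\im\sigma|$. The other cases follow from \eqref{sym} and continuity.
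\end{proof}

\subsection{Building exponential solutions}
Let $\theta=(\theta_1,\theta_2,0)$ be a horizontal unit vector. We write $s:=x\cdot\theta$, $\pd:=\theta\cdot\nabla_A$ and $\pd_*:=\theta\cdot\nabla_*$. By Lemma \ref{l-V}(i), $\seq{\pd u,v}=-\seq{u,\pd v}$ on $\cV$. For $u,v\in\cV$ supported in $\bD_{R+1}\times\R$, where $s$ is bounded, it follows that
\begin{equation}\label{conj}
\bh(e^{-\sigma s}u,e^{\ov\sigma s}v)+\sigma^2\seq{u,v}=\bh(u,v)+2\sigma\seq{\pd u,v}=:\bh_\sigma(u,v).
\end{equation}
If $\re\sigma>0$, the form $\sigma^{-1}\bh_\sigma$ is coercive, because
\begin{equation}\label{coerc}
\re\big(\sigma^{-1}\bh_\sigma(v,v)\big)=|\sigma|^{-2}(\re\sigma)\norm{v}_\cV^2.
\end{equation}
Hence for each $F\in\cF$ there is a unique $m_\sigma=m_\sigma[F]\in F+\cV_0$ such that
\begin{equation}\label{eqm}
\bh_\sigma(m_\sigma,v)=0,\qquad v\in\cV_0,
\end{equation}
and it is holomorphic in $\sigma$. By \eqref{conj}, $m_\sigma[F]=e^{\sigma s}u_{\sigma^2}[e^{-\sigma s}F]$. The next lemma shows that the exponential weights cost only a power of $\sigma$.

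\begin{lemma}\label{l-weight}
Put $\sigma_\delta:=1+4T^{-1}\log(1/\delta)$. For all real $\sigma\geq\sigma_\delta$ and all $F,F'\in\cF$,
$$
\big|\bh_\sigma(m_\sigma[F],F')-\bh^*_\sigma(m^*_\sigma[F],F')\big|\leq C\sigma^{6N+2}\delta^{1/2}|F|_N|F'|_N.
$$
\end{lemma}

\begin{proof}
Assume that $|F|_N=|F'|_N=1$, and call $\Phi(\sigma)$ the difference to be estimated. It is holomorphic for $\re\sigma>0$, and equal to $(\cM_{\sigma^2}-\cM^*_{\sigma^2})(e^{-\sigma s}F,e^{\ov\sigma s}F')$. By Lemma \ref{l-stat}, $|\sigma^{-6N-2}\Phi(\sigma)|$ is at most $C$ on the line $\re\sigma=1$, and at most $C\delta$ on the part of this line where $|\im\sigma|\geq\sigma_\delta-1$.

By \eqref{coerc}, $\Phi$ grows at most polynomially in the half-plane $\re\sigma\geq1$. The constant in this growth bound depends on $(A,V)$, but it does not enter the conclusion of the Phragm\'en--Lindel\"of principle. Thus $|\sigma^{-6N-2}\Phi(\sigma)|\leq C$ in the whole half-plane. Seen from a real $\sigma\geq\sigma_\delta$, the boundary segment $|\im\sigma|\leq\sigma_\delta-1$ has harmonic measure at most $1/2$. We conclude by the two constants theorem.
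\end{proof}

\subsection{Probing the medium with exponential solutions}
From now on we put
$$\kappa:=\delta^{-1/(16N+6)},$$
and we take $\delta$ so small that $\sigma_\delta\leq\kappa$. Notice that $\sigma_\delta\leq C(1+\log\kappa)$.

A \emph{probe} is a triple $(a,\theta,p)$, made of a real center $a$ with $|a|\leq r$, a horizontal unit vector $\theta$, and $p\in\{0,1\}$. All estimates below are uniform with respect to the probe. Let $A^\sharp$ be the mollification of $A_*$ at scale $\kappa^{-1}$, and put
$$
E(x):=\exp\Big(ipx_3-i\int_0^{x\cdot\theta}\theta\cdot A^\sharp(x-t\theta)\,\dd t\Big).
$$
Then $|E|=1$ and $\nabla_*E=iXE$ for a real vector field $X=X_{\theta,p}$. On $\bD_{R+1}\times\R$ we have
\begin{equation}\label{E}
\norm{E}_{W^{2,\infty}}+\norm{X}_{W^{1,\infty}}\leq C,\quad\norm{E}_{C^N}\leq C\kappa^N,\quad|\theta\cdot X|\leq C\kappa^{-1},\quad X_{\theta,1}-X_{\theta,0}=(0,0,1).
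\end{equation}
We fix $\zeta_1\in C_0^\infty(\bD_{R+1},[0,1])$, equal to $1$ on $\bD_R$, and $\zeta_2\in C_0^\infty((-\ell,\ell),[0,1])$, equal to $1$ on $[-7\ell/8,7\ell/8]$. We set
$$
F:=\zeta_1(x')\zeta_2(x_3-a)E,\qquad m_\sigma:=m_\sigma[F],\qquad Z_a:=\bD_R\times(a-3\ell/4,a+3\ell/4).
$$
Let $\sigma\in[\sigma_\delta,\kappa]$ and $\chi\in C^\infty(\R^3)$. By \eqref{eqm}, \eqref{E}, Lemma \ref{l-weight} and the choice of $\kappa$,
\begin{equation}\label{transfer}
\big|\bh_\sigma(m_\sigma,v)-\bh_\sigma^*(m_\sigma^*,v_*)\big|\leq C\kappa^{-1}\norm{\chi}_{C^N(\supp F)},\qquad v\in\chi F+\cV_0,\ v_*\in\chi F+H_0^1(\Omega).
\end{equation}
This is the only information on the DN maps that we use from here on.

For the reference pair, $w_\sigma:=m_\sigma^*-F\in H_0^1(\Omega)$ satisfies
\begin{equation}\label{ref}
\sigma\norm{w_\sigma}+\sigma^{1/2}\norm{w_\sigma}_{H^1}\leq C,\qquad1\leq\sigma\leq\kappa.
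\end{equation}
Indeed, $\cH_*F+2\sigma\pd_*F$ is bounded in $L^2(\Omega)$ by \eqref{E}, so $|\bh_\sigma^*(w_\sigma,v)|\leq C\norm{v}$ for $v\in H_0^1(\Omega)$. Taking the real part with $v=w_\sigma$, we get $\norm{w_\sigma}_{H^1}^2\leq C\norm{w_\sigma}$. With $v=e^{-s}w_\sigma$ we then get $\sigma\int e^{-s}|w_\sigma|^2\dd x\leq C\norm{w_\sigma}$, and \eqref{ref} follows.

\begin{lemma}\label{l-apriori}
For $\sigma\in[\sigma_\delta,\kappa]$ we have
$$
\norm{m_\sigma}_\cV\leq C,\qquad\norm{m_\kappa-m_\sigma}_\cV\leq C\sigma^{-1/2},\qquad|m_\sigma|\leq1,\qquad\int_{Z_a}(1-|m_\kappa|^2)\,\dd x\leq C\kappa^{-1}.
$$
\end{lemma}

\begin{proof}
Put $\gamma_\sigma:=\bh_\sigma(m_\sigma,F)$, and let $\lambda\in[\sigma_\delta,\kappa]$. As $m_\sigma$ and $m_\lambda$ lie in $F+\cV_0$, equation \eqref{eqm} and the skew-symmetry of $\pd$ give
$$
\bh(m_\sigma,m_\lambda)+2\sigma\seq{\pd m_\sigma,m_\lambda}=\gamma_\sigma,\qquad\bh(m_\sigma,m_\lambda)-2\lambda\seq{\pd m_\sigma,m_\lambda}=\ov{\gamma_\lambda}.
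$$
Therefore
\begin{equation}\label{gram}
\bh(m_\sigma,m_\lambda)=\frac{\lambda\gamma_\sigma+\sigma\ov{\gamma_\lambda}}{\sigma+\lambda}.
\end{equation}
The same formula holds for the reference pair, so $|\bh(m_\sigma,m_\lambda)-\bh_*(m^*_\sigma,m^*_\lambda)|\leq C\kappa^{-1}$ by \eqref{transfer}. The first two estimates now follow from \eqref{ref}.

Since $|F|\leq1$, the function $v:=m_\sigma-\cT_1m_\sigma$ lies in $\cV_0$. By Lemma \ref{l-V}(iii), $\re(\nabla_Am_\sigma\cdot\ov{\nabla_Av})\geq0$. Next, $2\re(\ov v\,\pd m_\sigma)=\theta\cdot\nabla(|m_\sigma|-1)_+^2$ has zero integral, and $Vm_\sigma\ov v\geq|v|^2$. Thus \eqref{eqm} gives $v=0$, which is the third estimate.

For the last one, we notice that if $\chi$ is smooth and real, then
\begin{equation}\label{flux}
\re\bh_\kappa(m_\kappa,\chi m_\kappa)=\re\bh(m_\kappa,\chi m_\kappa)-\kappa\int(\theta\cdot\nabla\chi)|m_\kappa|^2\dd x.
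\end{equation}
We take $\chi=s\,\zeta_3(x_3-a)$, where $\zeta_3\geq0$ is supported in $[-7\ell/8,7\ell/8]$ and equals $1$ on $[-3\ell/4,3\ell/4]$. Comparing \eqref{flux} with its analogue for $m_\kappa^*$, by means of \eqref{transfer} and \eqref{ref}, we obtain
$$\Big|\int\zeta_3(x_3-a)\big(|F|^2-|m_\kappa|^2\big)\dd x\Big|\leq C\kappa^{-1}.$$
The integrand vanishes outside $\Omega$, is nonnegative in $\Omega$, and equals $1-|m_\kappa|^2$ in $Z_a$.
\end{proof}

We call $\Psi:=\ov Em_\kappa$ the \emph{local corrector} of the probe. It equals $1$ in $Z_a\setminus\Omega$, where the associated functions $\rho$, $b$, $q$ and $P$ thus vanish. By Lemma \ref{l-apriori},
\begin{equation}\label{P1}
|\Psi|\leq1,\qquad\norm{\Psi}_\cV\leq C,\qquad\norm{\rho}_{L^1(Z_a)}\leq C\kappa^{-1}.
\end{equation}
In particular $b$ and $P$ are bounded in $L^2$, and $q$ is bounded in $L^1$.

\begin{lemma}\label{l-probe}
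Let $\chi\in C_0^\infty(Z_a)$. Then
\begin{equation}\label{P2}
\Big|\int\chi\,\theta\cdot b\,\dd x\Big|\leq C\kappa^{-1/2}\norm{\chi}_{C^N}.
\end{equation}
If $\theta\cdot\nabla\chi=0$ in $\Omega$, we have in addition
\begin{equation}\label{P3}
\Big|\int\chi\,(q+2X\cdot b)\,\dd x\Big|\leq C\kappa^{-1/2}\norm{\chi}_{C^N}.
\end{equation}
Finally, for any $\chi\in C_0^\infty(Z_a)$, any $v\in\chi+\cV_0$ with compact support in $Z_a$, and any $\sigma\in[\sigma_\delta,\kappa]$,
\begin{equation}\label{P4}
|\bk(\Psi,v)|\leq C\Big(\sigma^{-1/2}\big(\norm{v}_\cV+\norm{\chi}_{H^1}\big)+\sigma\big(\norm{v}+\norm{\chi}\big)+\kappa^{-1}\norm{\chi}_{C^N}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{P2} and \eqref{P3} we may assume that $\chi$ is real. We apply \eqref{transfer} with $\sigma=\kappa$, $v=\chi m_\kappa$ and $v_*=\chi m_\kappa^*$. Dividing by $2\kappa$, we get
$$\Big|\int\chi\big(\ov{m_\kappa}\,\pd m_\kappa-\ov{m^*_\kappa}\,\pd_*m^*_\kappa\big)\dd x\Big|\leq C\kappa^{-1}\norm{\chi}_{C^N}.$$
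Here $\norm{\pd_*m_\kappa^*}_{L^2(Z_a)}\leq C\kappa^{-1/2}$ by \eqref{E} and \eqref{ref}, while $\ov{m_\kappa}\,\pd m_\kappa=\theta\cdot P+i|\Psi|^2\theta\cdot X$. This proves \eqref{P2}.

If $\theta\cdot\nabla\chi=0$ in $\Omega$, the last term of \eqref{flux} is the same for $m_\kappa$ and for $m_\kappa^*$. Then \eqref{transfer} and \eqref{ref} give
$$\big|\re\bh(m_\kappa,\chi m_\kappa)-\re\bh_*(F,\chi F)\big|\leq C\kappa^{-1/2}\norm{\chi}_{C^N}.$$
In $Z_a$ we have $F=E$ and $\nabla_Am_\kappa=E(D\Psi+iX\Psi)$. The difference on the left hand side is thus equal to
$$
\int\chi\,(q+2X\cdot b)\,\dd x+\int\rho\,\big(\tfrac12\Delta\chi-(|X|^2+V_*)\chi\big)\dd x,
$$
and \eqref{P3} follows from \eqref{P1}.

We turn to \eqref{P4}. By \eqref{id} with $\phi=E$, we have $\bk(\Psi,v)=\bh(m_\kappa,Ev)+O(\norm{v})$. We write
$$
\bh(m_\kappa,Ev)=\bh(m_\kappa-m_\sigma,Ev)-2\sigma\seq{\pd m_\sigma,Ev}+\bh_\sigma(m_\sigma,Ev).
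$$
By Lemma \ref{l-apriori}, the first two terms are $O(\sigma^{-1/2}\norm{v}_\cV)$ and $O(\sigma\norm{v})$. Since $Ev\in\chi F+\cV_0$, the third one differs by $O(\kappa^{-1}\norm{\chi}_{C^N})$ from
$$
\bh_\sigma^*(m_\sigma^*,\chi F)=\seq{\cH_*F,\chi F}+\bh_*(w_\sigma,\chi F)+2\sigma\seq{\pd_*m_\sigma^*,\chi F}.
$$
This is $O(\sigma^{-1/2}\norm{\chi}_{H^1}+\sigma\norm{\chi})$ by \eqref{ref}.
\end{proof}

\section{Preliminary estimates}\label{s-prel}

\subsection{Negligible quantities}
Put $\varepsilon:=\kappa^{-1}$, and let $Z$ be the product of $\bD_R$ with an open interval of length at most $2$. We call a quantity \emph{bounded} if its modulus is at most $C$, and \emph{negligible} if it is at most $C\varepsilon^c$. A distribution $f$ is \emph{weakly negligible} in $Z$ if, for each compact set $Z'\subset Z$,
$$
\Big|\int f\chi\,\dd x\Big|\leq C\varepsilon^c\norm{\chi}_{C^n},\qquad\chi\in C^\infty_0(Z),\ \supp\chi\subset Z'.
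$$
Here and below, $C$, $c$ and the integer $n$ may also depend on the distance from $\pd Z$ to the compact sets and supports involved. In the end these distances will be fixed in terms of $\ell$. Derivatives of weakly negligible distributions are weakly negligible. We denote by $\phi_t$ the mollification of $\phi$ at scale $t$, with an even nonnegative kernel.

\begin{lemma}\label{l-pair}
Let $f$ be weakly negligible in $Z$, and let $\phi$ be supported in a compact subset of $Z$. Then $\int f\phi\,\dd x$ is negligible in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is bounded in $L^1(Z)$ and $\phi$ is bounded in $C^{1/2}$;
\item[(b)] $f$ is bounded in $L^2(Z)$ and $\phi$ is bounded in $W^{1,1}\cap L^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $\norm{\phi-\phi_t}_{L^\infty}\leq Ct^{1/2}$. In case (b), $\norm{\phi-\phi_t}\leq Ct^{1/4}$ by interpolation between $L^1$ and $L^3$. In both cases $\norm{\phi_t}_{C^n}\leq Ct^{-n-1}$, so the integral is at most $C(t^{1/4}+\varepsilon^ct^{-n-1})$ for small $t$. We take $t=\varepsilon^{c/(n+2)}$. If this number is not small, there is nothing to prove.
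\end{proof}

Thus one may take $n=1$ when $f$ is bounded in $L^1(Z)$. We record two more facts about a distribution $f$ in $Z$ which is supported in $\ov\Omega$. Fix $\psi_0\in C_0^\infty(\bD_R,[0,1])$, equal to $1$ on $\bD_{R-1}$.
\begin{enumerate}
\item[(F1)] If $\theta\cdot\nabla f$ is weakly negligible for a horizontal unit vector $\theta$, then so is $f$. To see this, test $\theta\cdot\nabla f$ with $\psi_0(x')\int_{-\infty}^0\chi(x+t\theta)\dd t$.
\item[(F2)] For a cutoff function $\psi(x_3)$, put $\chi_\xi:=\psi_0(x')\psi(x_3)e^{ix\cdot\xi}$. Suppose that $|\int f\chi_\xi\,\dd x|\leq C\varepsilon^c(1+|\xi|)^n$ for all $\xi\in\R^3$, whenever $\psi$ is fixed and $\psi_0\psi\in C_0^\infty(Z)$. Then $f$ is weakly negligible, by the Fourier inversion formula applied to $\chi$.
\end{enumerate}

Finally, \eqref{P4} has the following consequence for a local corrector $\Psi$ with center $a$.
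\begin{enumerate}
\item[(F3)] If $v\in\cV_0$ has compact support in $Z_a$, is bounded in $\cV$ and is negligible in $L^2$, then $\bk(\Psi,v)$ is negligible.
\end{enumerate}
Indeed, if $\norm{v}\leq C\kappa^{-c}$ with $c\leq1$, it suffices to take $\chi=0$ and $\sigma=\max(\sigma_\delta,\kappa^{c/2})$.

\subsection{Transverse magnetic potential estimation}
We write $\curl b:=\pd_{x_1}b_2-\pd_{x_2}b_1$. A tilde marks the objects attached to a second probe.

\begin{lemma}\label{l-vortex}
For two probes with the same center $a$, $\curl(\tilde b-b)$ is weakly negligible in $Z_a$.
\end{lemma}

\begin{proof}
Put $g:=\ov\Psi\tilde\Psi$ and $j(g):=\im(\ov g\nabla g)$. We have $|g|\leq1$ and
\begin{equation}\label{gradg}
\nabla g=\tilde\Psi\,\ov{D\Psi}+\ov\Psi\,D\tilde\Psi,
\end{equation}
so $g$ is bounded in $H^1$. Moreover $j(g)=|\Psi|^2\tilde b-|\tilde\Psi|^2b$, which differs from $\tilde b-b$ by a negligible amount in $L^1(Z_a)$, by \eqref{P1}. It is therefore enough to estimate $\curl j(g)$ on a compact set $Z'\subset Z_a$.

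\smallskip\noindent{\it Step 1: Reduction to the vortex set.} Let $t:=\kappa^{-1/(2N)}$, which we may assume to be small. We fix a smooth map $\pi:\C\to\C$ with $\pi(w)=w/|w|$ for $|w|\geq1/2$, and we put $g^\sharp:=\pi(g_t)$. We have $\norm{g_t-g}\leq Ct$ and $1-|g|\leq\rho+\tilde\rho$. Since $|\pi(w)-w|\leq C(1-|w|)$ for $|w|\leq1$, it follows that
$$
\norm{1-|g_t|}_{L^2(Z_a)}+\norm{g^\sharp-g}_{L^2(Z_a)}\leq Ct.
$$
Further, $g^\sharp$ is bounded in $H^1(Z_a)$. For $\phi\in C_0^\infty(Z_a,\R)$ we thus have
$$
\int\big(j(g)-j(g^\sharp)\big)\phi\,\dd x=\im\int\Big(\ov{(g-g^\sharp)}\,\phi\nabla g-(g-g^\sharp)\nabla(\ov{g^\sharp}\phi)\Big)\dd x=O\big(t\norm{\phi}_{C^1}\big).
$$
It remains to prove that $\curl j(g^\sharp)=2\im(\ov{\pd_{x_1}g^\sharp}\,\pd_{x_2}g^\sharp)$ is negligible in $L^1(Z')$. This function is bounded by $C|\nabla g_t|^2$. It vanishes where $|g_t|>1/2$, because $|g^\sharp|=1$ there.

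\smallskip\noindent{\it Step 2: The vortex set carries little energy.} Let $\gamma\in C^\infty(\C,[0,1])$ equal $1$ for $|w|\leq1/2$ and $0$ for $|w|\geq3/4$. Let $\psi\in C_0^\infty(Z_a,[0,1])$ equal $1$ on $Z'$. The function $\chi:=(\psi\gamma(g_t))_t$ lies in $C_0^\infty(Z_a,[0,1])$, and
$$
\norm{\chi}_{H^1}\leq C,\qquad\norm{\chi}\leq Ct,\qquad\norm{\chi}_{C^N}\leq Ct^{-N}=C\kappa^{1/2}.
$$
By Jensen's inequality and \eqref{gradg},
$$
\int_{Z'}|\curl j(g^\sharp)|\,\dd x\leq C\int\psi\gamma(g_t)|\nabla g_t|^2\dd x\leq C\int\chi\big(|D\Psi|^2+|D\tilde\Psi|^2\big)\dd x.
$$
Since $|D\Psi|^2\leq q+C$, we deduce from \eqref{P} that
$$
\int\chi|D\Psi|^2\dd x\leq\re\bk(\Psi,\chi\Psi)-\frac12\int\rho\,\Delta\chi\,\dd x+C\int\chi\,\dd x.
$$
The last two terms are $O(\kappa^{-1/2})$ and $O(t)$. The function $v=\chi\Psi$ lies in $\chi+\cV_0$, is bounded in $\cV$, and satisfies $\norm{v}\leq Ct$. Hence the first term is negligible, by \eqref{P4} with $\sigma=\max(\sigma_\delta,t^{-1/2})$. The same argument applies to $\tilde\Psi$.
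\end{proof}

\begin{lemma}\label{l-trans}
For every probe, $b_1$, $b_2$, $P_1$ and $P_2$ are weakly negligible in $Z_a$.
\end{lemma}

\begin{proof}
Given $\xi=(\xi',\xi_3)$, we choose a second probe with center $a$ and with $|\xi'|\tilde\theta=(-\xi_2,\xi_1,0)$. Then
$$\int\chi_\xi\curl\tilde b\,\dd x=-i|\xi'|\int\chi_\xi\,\tilde\theta\cdot\tilde b\,\dd x.$$
By \eqref{P2}, Lemma \ref{l-vortex} and (F2), $\curl b$ is weakly negligible. So is $\theta\cdot b$, by \eqref{P2}. With $\theta^\perp:=(-\theta_2,\theta_1,0)$ we have
$$\theta\cdot\nabla(\theta^\perp\cdot b)=\curl b+\theta^\perp\cdot\nabla(\theta\cdot b),$$
so $\theta^\perp\cdot b$ is weakly negligible by (F1). The claim on $P_1$ and $P_2$ follows from \eqref{P} and \eqref{P1}.
\end{proof}

\subsection{Comparison of local correctors}
We now show that the local corrector is almost independent of the probe.

\begin{lemma}\label{l-comp}
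Consider two probes, with centers $a$ and $\tilde a$, and put $Z:=Z_a\cap Z_{\tilde a}$. If $\chi\in C_0^\infty(Z,\R)$ is bounded in $C^1$, then $\norm{\chi(\Psi-\tilde\Psi)}_\cV$ is negligible.
\end{lemma}

\begin{proof}
Let $g=\ov\Psi\tilde\Psi$. By \eqref{gradg} and \eqref{P},
$$
\pd_{x_1}g=(\ov{P_1}+\tilde P_1)g+\rho\,\tilde\Psi\,\ov{D_1\Psi}+\tilde\rho\,\ov\Psi\,D_1\tilde\Psi.
$$
The last two terms are negligible in $L^1(Z)$. The first one is weakly negligible, by Lemmas \ref{l-trans} and \ref{l-pair}(b). As $g=1$ in $Z\setminus\Omega$, (F1) shows that $g-1$ is weakly negligible. Now $w:=\Psi-\tilde\Psi$ satisfies $|w|^2\leq2\re(1-g)$, so $w$ is negligible in $L^2$ on compact subsets of $Z$.

The function $\chi^2w$ lies in $\cV_0$ and is bounded in $\cV$. Applying (F3) to both probes, we see that $\bk(w,\chi^2w)$ is negligible. We conclude by \eqref{garding} and the identity
\[\bk(\chi w,\chi w)=\re\bk(w,\chi^2w)+\norm{w\nabla\chi}^2.\qedhere\]
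\end{proof}

\subsection{Longitudinal magnetic potential and electric potential estimation}

\begin{lemma}\label{l-elec}
For every probe, $b$, $P$ and $q$ are weakly negligible in $Z_a$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-comp}, passing to another probe with center $a$ changes $b$ and $q$ by a negligible amount in $L^1$, on compact subsets of $Z_a$. Given $\xi$, we choose a horizontal unit vector $\tilde\theta\perp\xi$, so that $\tilde\theta\cdot\nabla\chi_\xi=0$ in $\Omega$. Applying \eqref{P3} to the probes $(a,\tilde\theta,p)$, we get
$$
\Big|\int\chi_\xi\,\big(q+2X_{\tilde\theta,p}\cdot b\big)\,\dd x\Big|\leq C\varepsilon^c(1+|\xi|)^N,\qquad p=0,1.
$$
We subtract the two integrals. By \eqref{E} and (F2), $b_3$ is weakly negligible, and hence so are $b$ and $P$. Since $X_{\tilde\theta,0}$ is bounded in $W^{1,\infty}$, Lemma \ref{l-pair}(a) now bounds the contribution of $X_{\tilde\theta,0}\cdot b$ by $C\varepsilon^c(1+|\xi|)$. Thus $q$ is weakly negligible, again by (F2).
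\end{proof}

\begin{lemma}\label{l-eq}
Let $Z'\subset Z_a$ be compact. Then $|\bk(\Psi,v)|\leq C\varepsilon^c\norm{v}_\cV$ for all $v\in\cV_0$ supported in $Z'$.
\end{lemma}

\begin{proof}
Assume first that $\norm{v}_\cV+\norm{v}_{L^\infty}\leq1$. Then $w:=\ov\Psi v$ is bounded in $H_0^1(\Omega)\cap L^\infty$. For small $t>0$, we cut $w$ off near $\pd\Omega$ at scale $t$, and we mollify. By Hardy's inequality, this gives $\phi\in C_0^\infty(\Omega)$, supported near $Z'$, with
$$
\norm{\phi}_{H^1}+\norm{\phi}_{L^\infty}\leq C,\qquad\norm{\phi-w}\leq Ct,\qquad\norm{\phi}_{C^2}\leq Ct^{-2}.
$$
By \eqref{P} and Lemma \ref{l-elec}, $|\bk(\Psi,\phi\Psi)|\leq C\varepsilon^ct^{-2}$, which is negligible for $t=\varepsilon^{c/3}$. The remainder $v-\phi\Psi=\rho v+\Psi(w-\phi)$ is then bounded in $\cV_0$ and negligible in $L^2$, so (F3) applies to it. By homogeneity, we have proved that for some $c_1>0$,
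$$|\bk(\Psi,v)|\leq C\varepsilon^{c_1}\big(\norm{v}_\cV+\norm{v}_{L^\infty}\big).$$

If we only know that $\norm{v}_\cV\leq1$, we apply this estimate to $\cT_\lambda v$ with $\lambda=\varepsilon^{-c_1/2}$. The function $v-\cT_\lambda v$ is handled by Lemma \ref{l-V}(iii) and (F3).
\end{proof}

\section{Proof of Theorems \ref{t-main} and \ref{t-corr}}\label{s-proofs}

We fix points $a_j$ which divide $[-r,r]$, or $\R$ if $r=\infty$, into intervals with lengths between $\ell/8$ and $\ell/4$.

\subsection{Proof of Theorem \ref{t-corr}(i)}
Let $\Psi_a$ be the local corrector of the probe $(a,(1,0,0),0)$. We choose smooth functions $\chi_j(x_3)\geq0$, bounded in $C^1$ and supported in $|x_3-a_j|\leq\ell/2$, whose sum is $1$ for $|x_3|\leq r+\ell/4$. On $\Omega_{r+\ell/4}$ we put
$$\Psi:=\sum_j\chi_j\Psi_{a_j}.$$
Then $|\Psi|\leq1$ and \eqref{C0} holds with $K=C$, by \eqref{P1}.

Fix $a$. In $\Omega\cap W_a$ we have $\Psi-\Psi_a=\sum_j\chi_j(\Psi_{a_j}-\Psi_a)$, with a bounded number of nonzero terms. By Lemma \ref{l-comp}, this difference is the restriction of a function which is negligible in $\cV$. The maps sending a function to its $\rho$, $b$ and $q$ are Lipschitz from bounded subsets of $\cV$ to $L^1(\Omega\cap W_a)$, and $\bk$ is a bounded form. It is therefore enough to check \eqref{C1} and \eqref{C2} for $\Psi_a$, with a negligible $\eta$. This was done in \eqref{P1} and in Lemmas \ref{l-elec} and \ref{l-eq}. Since $\varepsilon$ is a fixed power of $\delta$, the proof is complete. \qed

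\subsection{Correctors intertwine the Hamiltonians}
From now on $\Psi$ is an $(\eta,K)$-corrector on $\Omega_r$, with $0<\eta\leq1$, extended by $1$ outside $\Omega$. Constants may depend on $K$, and the word negligible refers to $\varepsilon:=\eta$. By \eqref{C1} and \eqref{P}, $q$ and $P$ are weakly negligible in $W_a\cap(\bD_R\times\R)$. We write $\bh_\Omega$ and $\bh_{*,\Omega}$ for the forms integrated over $\Omega$ only.

\begin{lemma}\label{l-inter}
Let $\phi,\phi'\in H^2(\Omega_r)$. For $v\in\cV_0(\Omega_r)$, the quantity $\cE(\phi)[v]:=\bh_\Omega(\Psi\phi,v)-\seq{\Psi\cH_*\phi,v}$ satisfies
\begin{equation}\label{I1}
|\cE(\phi)[v]|\leq C\eta^c\norm{\phi}_{H^2(\Omega_r)}\norm{v}_\cV.
\end{equation}
If $r=\infty$, we also have
\begin{equation}\label{I2}
|\bh_\Omega(\Psi\phi,\Psi\phi')-\bh_{*,\Omega}(\phi,\phi')|\leq C\eta^c\norm{\phi}_{H^2(\Omega)}\norm{\phi'}_{H^2(\Omega)}.
\end{equation}
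\end{lemma}

\begin{proof}
We extend $\phi$ and $\phi'$ to $H^2(\R^3)$, and we use a partition of unity in $x_3$ with supports in $|x_3-a_j|\leq\ell/5$. By the Cauchy--Schwarz inequality, it suffices to bound each piece in terms of the norms over $W_{a_j}$. We normalize these norms to $1$.

For \eqref{I1} we use \eqref{id}. The term $\bk(\Psi,\ov\phi v)$ is $O(\eta)$, by \eqref{C2} and Lemma \ref{l-V}(ii). By \eqref{P},
$$
\seq{\nabla_*\phi\cdot D\Psi,v}=\int P\cdot\big(\Psi\ov v\,\nabla_*\phi\big)\dd x+\int\rho\,\ov v\,D\Psi\cdot\nabla_*\phi\,\dd x.
$$
The function $\Psi\ov v\,\nabla_*\phi$ is bounded in $W^{1,1}\cap L^3$, so the first integral is negligible by Lemma \ref{l-pair}(b). The second one is at most $\norm{\rho}_{L^6}\norm{v}_{L^6}\norm{D\Psi}_{L^2}\norm{\nabla_*\phi}_{L^6}\leq C\eta^{1/6}$.

The difference in \eqref{I2} is the integral over $\Omega$ of
$$
q\,\phi\ov{\phi'}+P\cdot\phi\,\ov{\nabla_*\phi'}+\ov P\cdot\ov{\phi'}\,\nabla_*\phi-\rho\big(\nabla_*\phi\cdot\ov{\nabla_*\phi'}+V_*\phi\ov{\phi'}\big).
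$$
We may insert the factor $\psi_0(x')$. Since $H^2\subset C^{1/2}$, the first term is handled by Lemma \ref{l-pair}(a). The next two are handled by Lemma \ref{l-pair}(b), and the last one by H\"older's inequality.
\end{proof}

Summing over the slabs $W_{a_j}$ in the same way, we deduce from \eqref{C1} and the embedding $H^1\subset L^6$ that
\begin{equation}\label{I3}
\norm{\rho w}_{L^2(\Omega_r)}\leq C\eta^{1/3}\norm{\,|w|\,}_{H^1(\Omega_r)}.
\end{equation}

\subsection{Proof of Theorem \ref{t-main}}
Let $\Psi$ be given by Theorem \ref{t-corr}(i), with $\delta_0$ so small that $\eta=C\delta^\mu\leq1$. We put $G:=\Psi/|\Psi|$, and $G:=1$ where $\Psi=0$. Then $|G-\Psi|\leq\rho$.

\subsubsection{The resolvent estimate}
Let $H_r$ and $H_{*,r}$ be the two Hamiltonians on $\Omega_r$, in the normalization of Section \ref{s-forward}. Given $g\in L^2(\Omega_r)$, we put $\phi:=H_{*,r}^{-1}g$. By \eqref{H2} and \eqref{C0}, the function $\Psi\phi$, extended by zero, lies in $\cV$. It thus lies in $\cV_0(\Omega_r)$, by Lemma \ref{l-V}(iv). For $v:=\Psi\phi-H_r^{-1}(\Psi g)$ we have $\norm{v}_\cV^2=\cE(\phi)[v]$, so \eqref{I1} yields
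$$\norm{\Psi H_{*,r}^{-1}-H_r^{-1}\Psi}_{\mathcal B(L^2(\Omega_r))}\leq C\eta^c.$$
By \eqref{I3} and the diamagnetic inequality, $(G-\Psi)H_{*,r}^{-1}$ and $(\ov G-\ov\Psi)H_r^{-1}$ have norm at most $C\eta^{1/3}$. The same is true of the adjoint $H_r^{-1}(G-\Psi)$. We may therefore replace $\Psi$ by $G$ in the above estimate. As multiplication by $G$ is unitary, we obtain \eqref{res} after decreasing $\mu$.

\subsubsection{The estimate of the wave functions}
Let $r=\infty$. The function $y:=u-\Psi u_*$ lies in $C^1([0,T],\cV_0)$ and solves $iy'-Hy=\cE(u_*)$, with $y(0)=0$. By Lemma \ref{l-evol}, \eqref{I1} and \eqref{ustar},
\begin{equation}\label{I4}
\sup_{0\leq t\leq T}\norm{u(t)-\Psi u_*(t)}_\cV\leq C\eta^c\norm{f}_{H^4(\R^4)}.
\end{equation}
Together with \eqref{I3}, this gives \eqref{waves}. \qed

\subsection{Proof of Theorem \ref{t-corr}(ii)}
The estimate \eqref{I4} holds for any $(\eta,K)$-corrector on $\Omega$. Let $f,g\in\cD_\infty$. Since $\Psi g-g$ takes its values in $\cV_0$, we may replace $g$ by $\Psi g$ in \eqref{DN}. Integrating by parts in $t$, we get
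$$
\seq{\Lambda_{A,V}f,g}=\int_0^T\Big(\bh_\Omega(u,\Psi g)+i\seq{u,\Psi\pd_tg}_{L^2(\Omega)}\Big)\dd t.
$$
By \eqref{I2}, $\bh_\Omega(\Psi g,\Psi g)\leq C\norm{g}_{H^2(\Omega)}^2$. We first replace $u$ by $\Psi u_*$, using \eqref{I4}. We then remove $\Psi$, using \eqref{I2}, \eqref{I3} and \eqref{ustar}. What is left is $\seq{\Lambda_{A_*,V_*}f,g}$, and the total error is at most $C\eta^c\norm{f}_{H^4}\norm{g}_{H^4}$. \qed

\subsection{Proof of Corollary \ref{c-coef}}
In case (i) we have $q\geq0$. The claim follows from \eqref{C1}, applied to nonnegative cutoff functions.

In case (ii), $B:=A-A_*$ is bounded in $W^{2,\infty}(\Omega)$, and the norm of $\cV_0$ is uniformly equivalent to that of $H_0^1(\Omega)$. Fix $a$ and a cutoff function $\psi(x_3)$, supported in $W_a$ and equal to $1$ for $|x_3-a|\leq\ell/5$. By \eqref{C2}, the function $w:=\psi(\Psi-1)\in H_0^1(\Omega)$ satisfies $-\Delta w=f_1+f_2$ in $\Omega$, with $\norm{f_1}_{L^2}\leq C$ and $\norm{f_2}_{H^{-1}}\leq C\eta$. Hence $w$ is the sum of a function bounded in $H^2(\Omega)$ and of a function which is $O(\eta)$ in $H^1(\Omega)$. In the part of $\Omega$ where $|x_3-a|<\ell/5$, the field $D\Psi$ is therefore $O(\eta)$-close in $L^2$ to a field $Y$ bounded in $H^1(\R^3)$.

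Let $\chi\geq0$ be a cutoff function with compact support in $\{|x_3-a|<\ell/5\}\cap(\bD_R\times\R)$. By \eqref{P},
$$
\int\chi|D\Psi|^2\dd x=\int P\cdot\chi\Psi\ov Y\,\dd x+\int\chi\rho\,D\Psi\cdot\ov Y\,\dd x+O(\eta).
$$
This is negligible, by Lemma \ref{l-pair}(b) and H\"older's inequality. Next, with $B_{jk}:=\pd_{x_j}B_k-\pd_{x_k}B_j$, we have in the sense of distributions in $\Omega_r$,
$$
V-V_*=q-|D\Psi|^2+\rho(V-V_*),\qquad B_{jk}=\pd_{x_j}b_k-\pd_{x_k}b_j-2\im(\ov{D_j\Psi}D_k\Psi)+\rho B_{jk}.
$$
Let $U$ be any of the functions $V-V_*$ and $B_{jk}$. As $|b|\leq|D\Psi|$, we obtain $|\int U\chi\,\dd x|\leq C\eta^c\norm{\chi}_{C^1}$ for all $\chi\in C_0^\infty(\Omega_r)$ supported in a ball of radius $\ell/8$. For small $t$, each point of $\Omega_r$ is within distance $Ct$ of a ball of radius $t$ contained in $\Omega_r$. Since $U$ is Lipschitz, it follows that $|U|\leq C(t+\eta^ct^{-4})$ in $\Omega_r$. We conclude by taking $t$ of order $\eta^{c/5}$. \qed

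\subsection{Proof of Proposition \ref{p-inst}}
For (i) and (ii) it suffices, by Theorem \ref{t-corr}(ii) with $M+1$ in place of $M$, to exhibit $(\eta_n,K)$-correctors with $\eta_n\to0$.

(i) We take $A_n:=A_*+(0,\sqrt2\sin(nx_1),0)$ and $\Psi:=1$. In $\Omega$ we have $b=A_n-A_*$ and $q=-\cos(2nx_1)$. As $b$ is divergence free, $\bk(\Psi,v)=\int_\Omega q\ov v\,\dd x$ for $v\in H_0^1(\Omega)$ with compact support. An integration by parts in $x_1$ gives \eqref{C1} and \eqref{C2} with $\eta_n=C/n$.

(ii) We identify $\R^2$ with $\C$ and pick a segment $[p_-,p_+]\subset\omega$. The function $(x'-p_+)/(x'-p_-)$ has a smooth argument $\vartheta$ outside this segment. Let $\psi\in C_0^\infty(\omega,\R)$ equal $1$ near the segment. Then $\Theta:=e^{i\psi\vartheta}$ extends smoothly to $\ov\omega\setminus\{p_\pm\}$ and equals $1$ near $\pd\omega$. The real field $B:=i\ov\Theta\nabla\Theta$ is integrable on $\omega$, satisfies $(\nabla+iB)\Theta=0$, and $\curl B=2\pi(\delta_{p_-}-\delta_{p_+})$.

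We put $A_n:=A_*+\gamma_nB$, where $\gamma_n\in C^\infty(\R^2,[0,1])$ vanishes near $p_\pm$ and equals $1$ outside the discs of radius $1/n$ around them. Then $\curl(A_n-A_*)\to\curl B\neq0$. Let $\psi_n$ be the logarithmic cutoff which vanishes on these discs and equals $1$ outside the discs of radius $n^{-1/2}$. For $\Psi:=\psi_n\Theta$ we have $D\Psi=\Theta\nabla\psi_n$, and $\norm{\nabla\psi_n}^2_{L^2(\omega)}\leq C/\log n$. Thus $\Psi$ is a corrector with $\eta_n\to0$.

(iii) We may assume that $0\in\Omega$. Consider $-\Delta+n\mathbf 1_{\{|x|>1/2\}}$ in the unit ball of $\R^3$. Let $\lambda_n$ be its lowest Neumann eigenvalue, and $\lambda_n+\epsilon_n^3$ its lowest Dirichlet eigenvalue. Both converge to the lowest Dirichlet eigenvalue of the ball of radius $1/2$, so $0<\epsilon_n\to0$. We put
$$V_n(x):=\epsilon_n^{-2}\big(n\mathbf 1_{\{|x|>\epsilon_n/2\}}-\lambda_n\big)\ \mbox{ for }|x|<\epsilon_n,\qquad V_n(x):=0\ \mbox{ otherwise}.$$
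By scaling, the bottom of the spectrum of $H_{0,V_n,\infty}$ lies in $[0,\epsilon_n]$, and the form $\bh$ of $H_{0,V_n,\infty}+1$ satisfies
$$\bh(v,v)\geq\norm{v}^2+\norm{\nabla v}_{L^2(|x|>\epsilon_n)}^2.$$
Let $\Psi(x):=\psi(x/\epsilon_n)$, where $\psi\in C^\infty(\R^3,[0,1])$ vanishes for $|x|\leq1$ and equals $1$ for $|x|\geq2$. Then $V_n\Psi=0$, $\norm{\nabla\Psi}\leq C\epsilon_n^{1/2}$, and
$$\cE(\phi)[v]=\int\nabla\Psi\cdot\big(\phi\nabla\ov v-\ov v\nabla\phi\big)\dd x.$$
The Sobolev inequality outside a ball is scale invariant. Hence \eqref{I1}, \eqref{I2} and \eqref{I3} hold with $\norm{v}_\cV:=\bh(v,v)^{1/2}$, and with $\epsilon_n^{1/2}$ in place of the powers of $\eta$. The proofs of \eqref{I4} and of Theorem \ref{t-corr}(ii) use nothing else about the unknown pair, apart from Lemma \ref{l-evol}, which only requires $\bh(v,v)\geq\norm{v}^2$. We conclude that $\norm{\Lambda_{0,V_n}-\Lambda_{0,0}}_\infty\leq C\epsilon_n^{1/2}$. \qed

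\end{document}
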